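\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\size}{\mathrm{size}}

\title{Cache-Oblivious Tree Layout within a Factor of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to store a tree of fixed shape in an array so that a search for a
random leaf, drawn from a known distribution, touches few memory blocks for
every block size $B$ at once. The benchmark is $\OPT(B)$, the cost of the best
layout designed for $B$ alone. Alstrup, Bender, Demaine, Farach-Colton, Rauhe,
and Thorup showed that a factor of $16$ is attainable, and that a constant
factor is attainable in $O(N\lg N)$ time on a tree with $N$ nodes.

We give a randomized layout whose expected cost, under a random alignment of
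the blocks, is at most $2.96\,\OPT(B)$ for all $B$. It takes $O(N\lg^2 N)$ time
to compute, or only $O(N)$ time if one additional block transfer is allowed.
We also give a deterministic $O(N)$-time algorithm that achieves a factor of
$8+\varepsilon$ for every alignment. Finally, we show that no factor below $2$
is possible, even for binary trees.
\end{abstract}

\section{Introduction}

A B-tree answers a search with about $\log_B N$ block transfers. It has two
advantages: it knows the block size $B$, and it may choose its own shape.
Search trees have been studied with and without each of them:
\begin{enumerate}
\item \emph{Free shape, known block size} --- B-trees~\cite{BM}.
\item \emph{Free shape, unknown block size} --- the van Emde Boas
  layout~\cite{Prokop} and its refinements~\cite{BBF,LR}.
\item \emph{Fixed shape, known block size} --- the optimal packings of Gil and
  Itai~\cite{GI}.
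\item \emph{Fixed shape, unknown block size} --- the Split-and-Refine layout of
  Alstrup, Bender, Demaine, Farach-Colton, Rauhe, and Thorup~\cite{ABD}.
\end{enumerate}
This paper concerns the last setting.

\paragraph{Fixed Tree Topology.}
The shape of a trie or a decision tree is dictated by its data, so the only
freedom lies in where the nodes are stored. Given a probability distribution on
the leaves, we want to minimize the expected number of blocks that a
root-to-leaf path touches. We write $\OPT(B)$ for this minimum when the nodes
may be packed into blocks of size $B$ in any way. Gil and Itai~\cite{GI}
compute it by dynamic programming.

\paragraph{Cache-Oblivious Layouts.}
In the cache-oblivious model~\cite{FLPR}, one ordering of the nodes must serve
all block sizes. Alstrup et al.~\cite{ABD} combine optimal packings for several
block sizes into an ordering of cost at most $16\,\OPT(B)$ for every $B$. With
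approximate packings they obtain a constant factor in $O(N\lg N)$ time. We know
of no later improvement to the factor or to the running time.

When the shape is free, the constant is known exactly. Bender et
al.~\cite{BBF} prove that obliviousness costs a factor of $\lg e\approx1.443$
asymptotically. Their upper bound averages over the position of the array
relative to the block boundaries, a model that we call \emph{random alignment}.

\paragraph{Our Results.}
The two upper bounds below hold for every tree and every distribution.
\begin{enumerate}
\item We give a randomized layout whose expected cost under random alignment is
  at most $2.96\,\OPT(B)$ for all $B$. It is computed in $O(N\lg^2N)$ time. A
  variant with cost at most $2.96\,\OPT(B)+1$ is computed in $O(N)$ time
  (Theorem~\ref{thm:main}).
\item In the model of~\cite{ABD}, where the layout is deterministic and the
  alignment is arbitrary, we reduce the factor from $16$ to $8+\varepsilon$ and
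  the running time from $O(N\lg N)$ to $O(N)$ (Theorem~\ref{thm:det}).
\item We show that neither model admits a factor below $2$, whatever additive
  constant is allowed (Theorem~\ref{thm:lower}). In particular, the constant
  $\lg e$ does not carry over to trees of fixed shape.
\end{enumerate}
The optimal factor under random alignment therefore lies between $2$ and
$2.96$. We do not determine it.

We keep the plan of~\cite{ABD}, which is to overlay partitions of geometrically
increasing cost. The main change is that we charge for the sizes of the parts
instead of bounding them. This softer objective accounts for misalignment, and
it can be approximated at all scales together in linear time.

\paragraph{Related Work.}
Geometric sequences with a random shift are the folklore strategy for online
bidding. Chrobak, Kenyon, Noga, and Young~\cite{CKNY} and Lin, Nagarajan,
Rajaraman, and Williamson~\cite{LNRW} use them to build nested solutions to
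median and facility-location problems, and we borrow this device. Goel and
Post~\cite{GP} similarly layer solutions to a two-term objective in network
design. Our dynamic program is of the standard kind for location problems on
trees (see, e.g.,~\cite{Tamir}). Trimming small subtrees at the price of one
transfer comes from~\cite{ABD}.

For known $B$, the worst-case cost of a search is minimized by Clark and
Munro~\cite{CM}; see also Gaven\v{c}iak and T\v{e}tek~\cite{GT}. Demaine,
Iacono, and Langerman~\cite{DIL} determine that cost as a function of the depth
of the search. We treat only the expected cost.

\section{Basics}

We first fix the cost model and introduce the soft objective.

The input is a rooted tree with $N$ nodes and a distribution on its leaves. A
\emph{search} follows the path from the root to a random leaf, and $p(v)$ is
the probability that it visits $v$. Nodes with $p(v)=0$ can be stored at the
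end of the array without affecting any cost, so we assume that there are none.
Running times are for a RAM with unit-cost real arithmetic, including
logarithms and floors.

A \emph{layout} gives the nodes distinct integer addresses. For a block size
$B$ and an \emph{offset} $o\in\{0,\dots,B-1\}$, the blocks are the intervals
$[o+kB,\,o+(k+1)B)$ for integers $k$. The \emph{expected block cost} is the
expected number of distinct blocks that a search touches. Under random
alignment, the expectation is also over a uniform and independent offset. The
value $\OPT(B)$ is the least expected number of parts touched, over all
partitions of the nodes into parts of size at most $B$.

A \emph{cut set} $C$ is a set of nonroot nodes. Deleting the edge above each
node of $C$ breaks the tree into \emph{pieces}. The top node of a piece is its
\emph{head}, and $h_C(u)$ is the head of the piece containing $u$. Define
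\[
  c(C)=\sum_{v\in C}p(v), \qquad m(C)=\sum_u p(h_C(u)).
\]
A search enters a piece exactly when it visits the head. Hence $1+c(C)$ is the
expected number of pieces visited, and $m(C)$ is their expected total size.
Note that $m(C)\ge\sum_u p(u)\ge1$. For a real $\beta>0$, the \emph{soft cost}
of $C$ at \emph{scale} $\beta$ is
\[
  G_\beta(C)=1+c(C)+m(C)/\beta .
\]

We use three simple facts.

\begin{lemma}[Convexity Lemma \cite{GI}]\label{lem:convex}
For every $B$, the value $\OPT(B)$ is attained by a partition whose parts are
connected.
\end{lemma}

\begin{lemma}[Relaxation Lemma]\label{lem:relax}
For every $B$ there is a cut set $C$ with
$G_\beta(C)\le(1+B/\beta)\,\OPT(B)$ for all $\beta>0$.
\end{lemma}

\begin{proof}
Take the cut set whose pieces are the parts in Lemma~\ref{lem:convex}. Then
$1+c(C)=\OPT(B)$. Each piece has at most $B$ nodes, so $m(C)\le B\,\OPT(B)$.
\end{proof}

\begin{lemma}[Union Lemma]\label{lem:union}
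Any two cut sets satisfy $c(C\cup C')\le c(C)+c(C')$ and $m(C\cup C')\le m(C)$.
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second, additional cuts can only
move the head of a node downward, and $p$ does not increase downward.
\end{proof}

\section{Lower Bound of \boldmath$2$}

In this section we show that an unknown alignment alone costs a factor of $2$.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ and every integer $k\ge1$, there are a binary tree
with equally likely leaves and a block size $B$ such that $\OPT(B)\le k$, while
every layout has expected block cost at least $(2-\varepsilon)k$ under random
alignment.
\end{theorem}

\begin{proof}
Let $D$ be a large power of two, $P=D^2$, and $B=P+D-1$. A \emph{stage} is a
path of $P$ nodes, called its \emph{stem}, followed by a complete binary tree
with $D-1$ nodes. The tree has $k$ generations of stages. In every generation
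but the last, each of the $D/2$ bottom nodes of a stage has two children, and
each child begins a new stage. A stage fits in one block, so $\OPT(B)\le k$.

Fix a layout. For a set $A$ of addresses, let $w(A)$ be the size of
$\bigcup_{a\in A}\{a,\dots,a+B-1\}$. Exactly $w(A)$ intervals of $B$
consecutive addresses meet $A$, and each is a block with probability $1/B$.
So $A$ meets $w(A)/B$ blocks in expectation. Moreover, if $1\le|A|\le P$, then
$w(A)\ge|A|+B-1\ge2|A|$.

Let $A_i$ be the set of addresses of the first $i$ stems of a search. Call an
address \emph{far} from $A_i$ if its distance from every element of $A_i$ is at
least $B$. Put $Z_1=2P$. For $1\le i<k$, put $Z_{i+1}=2P$ if $w(A_i)\ge2kP$.
Otherwise let $Z_{i+1}$ be twice the number of nodes on the next stem that are
far from $A_i$. In the latter case $w(A_{i+1})\ge w(A_i)+Z_{i+1}$. If the former
case ever occurs, then $w(A_k)\ge2kP$. Either way, $w(A_k)\ge\sum_iZ_i$.

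Now condition on the first $i$ stems, and suppose that $w(A_i)<2kP$. At most
$2w(A_i)<4kP$ addresses fail to be far from $A_i$. The next stem is uniform
among $D$ disjoint candidates, so on average it uses at most $4kP/D$ of these
addresses. Thus every $Z_i$ has expectation at least $2P(1-4k/D)$. The expected
block cost is therefore at least $2k(P/B)(1-4k/D)$, which tends to $2k$ as
$D\to\infty$.
\end{proof}

By averaging, the bound also holds for randomized layouts and for the worst
offset. It is tight when $B$ is known, since the parts of an optimal partition
can then be stored contiguously.

\section{Fast Algorithms for the Soft Cost}\label{sec:menu}

In this section we approximately minimize the soft cost at all scales. Fix a
constant $\delta\in(0,1)$, on which the $O(\cdot)$ notation may depend, and let
$\lambda=(1+\delta)^4$. A \emph{menu with error $\tau$} is a finite family of
cut sets, including the empty set, with the following property: for every
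$\beta>0$ and every cut set $C$, some member $M$ satisfies
\[
  G_\beta(M)\le\lambda\,G_\beta(C)+\tau .
\]

To describe the members compactly, let $\size(v)$ be the number of nodes in the
subtree of $v$. For an integer $s\ge0$, let $R_s$ be the set of nonroot nodes
$v$ with $\size(v)\le s<\size(\mathrm{parent}(v))$. In particular $R_0$ is
empty. Each member is given as the union of one set $R_s$ and an explicit list
of nodes.

\begin{theorem}\label{thm:menu}
A menu with $O(\lg N)$ members, together with the values $c(M)$ and $m(M)$ of
each member, can be computed with error $0$ in $O(N\lg^2N)$ time, and with
error $1$ in $O(N)$ time.
\end{theorem}

Section~\ref{sec:dp} treats a single scale. Section~\ref{sec:grid} repeats that
algorithm on a geometric grid of scales. Section~\ref{sec:trim} shrinks the
tree as the scale grows, so that the running times form a convergent series.

\subsection{A Dynamic Program for One Scale}\label{sec:dp}

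Let $\hat p(v)$ be $p(v)$ rounded up to an integer power of $1+\delta$. For
later use we allow each node $v$ a weight $W(v)\ge1$. Define
$\hat G_\beta(C)$ as the sum over the pieces $K$ of
\[
  \hat p(\text{head of }K)\,\bigl(1+W(K)/\beta\bigr),
\]
where $W(K)$ is the total weight of $K$. With unit weights,
$G_\beta\le\hat G_\beta\le(1+\delta)G_\beta$.

\begin{lemma}\label{lem:dp}
On a weighted tree with $n$ nodes, a cut set minimizing $\hat G_\beta$ can be
found in $O(n\lg(2+\beta))$ time.
\end{lemma}

\begin{proof}
Let $H(v)$ be the least contribution of the subtree of $v$ when $v$ is a head.
Let $F(v,q)$ be its least contribution when the piece containing the parent of
$v$ has a head of rounded probability $q\ge\hat p(v)$. With sums taken over the
children $u$ of $v$,
\begin{align*}
  H(v)&=\hat p(v)\bigl(1+W(v)/\beta\bigr)+\sum_uF(u,\hat p(v)),\\
  F(v,q)&=\min\Bigl\{H(v),\ qW(v)/\beta+\sum_uF(u,q)\Bigr\}.
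\end{align*}
The optimum is $H(\text{root})$. By induction, $F(v,q)$ is nondecreasing in
$q$. If $q\ge(1+\beta)\hat p(v)$, then
$qW(v)/\beta\ge\hat p(v)(1+W(v)/\beta)$, and so $F(v,q)=H(v)$. Each node
therefore needs a table for only $O(\lg(2+\beta))$ powers $q$ of $1+\delta$.
An entry takes constant time plus constant time per child. A top-down pass
recovers the cut set.
\end{proof}

\subsection{\boldmath Error $0$ in $O(N\lg^2N)$ Time}\label{sec:grid}

The \emph{grid} consists of the $O(\lg N)$ scales $\delta(1+\delta)^k$, for
integers $k\ge0$, that are at most $N/\delta$.

\begin{lemma}\label{lem:grid}
Let $\tau\in\{0,1\}$. Suppose that for each grid scale $\beta$ we have a cut set
$M_\beta$ with
\begin{equation}\label{eq:grid}
  G_\beta(M_\beta)\le(1+\delta)^2G_\beta(C)+(1+\delta)\tau
  \quad\text{for all cut sets }C.
\end{equation}
These sets, the empty set, and the set of all nonroot nodes form a menu with
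error $\tau$.
\end{lemma}

\begin{proof}
Fix $\beta$ and $C$, and recall that $G_\beta(C)\ge1$. If $\beta>N/\delta$, the
empty set has soft cost $1+N/\beta\le1+\delta$. If $\beta<\delta$, the set of
all nonroot nodes has soft cost
$(1+1/\beta)\sum_up(u)\le(1+\delta)m(C)/\beta$. Otherwise take a grid scale
$\beta'$ with $\beta'\le\beta\le(1+\delta)\beta'$. Then
\[
  G_\beta(M_{\beta'})\le G_{\beta'}(M_{\beta'})
  \le(1+\delta)^3G_\beta(C)+(1+\delta)\tau\le\lambda G_\beta(C)+\tau. \qedhere
\]
\end{proof}

Applying Lemma~\ref{lem:dp} to the whole tree gives \eqref{eq:grid} with
$\tau=0$ in $O(N\lg N)$ time per grid scale. This proves the first half of
Theorem~\ref{thm:menu}.

\subsection{\boldmath Error $1$ in $O(N)$ Time}\label{sec:trim}

Only $O(1)$ grid scales are smaller than $16/\delta^2$, and
Lemma~\ref{lem:dp} handles each of them in $O(N)$ time. So consider a grid
scale $\beta\ge16/\delta^2$, and let $s=\lfloor\sqrt\beta\rfloor$. Call a node
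$v$ \emph{big} if $\size(v)>s$. The root is big, because
$N\ge\delta\beta\ge4\sqrt\beta$.

Decompose the tree into heavy paths~\cite{ST} by joining each internal node to
a child of largest size. The big nodes of a heavy path form a prefix of it. A
nonempty prefix ends at a big node with no big child. Such nodes have disjoint
subtrees, so there are at most $N/s$ nonempty prefixes. Chop each prefix into
\emph{segments} of $s$ nodes, the last possibly shorter. There are at most
$2N/s$ segments.

If a segment begins at node $v$, its \emph{tail} consists of its nodes $u$ with
$p(u)<p(v)/\beta^2$. The tail is a suffix of the segment and does not contain
$v$. The rest of the segment splits into $O(\lg\beta)$ \emph{runs}, the maximal
subpaths on which $\hat p$ is constant. Runs and nonempty tails are called
\emph{groups}. A cut set is \emph{regular} if it consists of $R_s$ together
with the first nodes of some groups.

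\begin{claim}\label{cl:regular}
For every cut set $C$ there is a regular cut set $C'$ with
$\hat G_\beta(C')\le(1+\delta)^2G_\beta(C)+(1+\delta)$.
\end{claim}

\begin{proof}
We modify $C$ in three steps.

First, keep only the big nodes of $C$, and add $R_s$. The heads of big nodes do
not change. The other nodes now form pieces of size at most $s$, and a search
visits at most one of these pieces. So $G_\beta$ grows by at most $1+s/\beta$.

Second, make every nonempty tail a piece of its own. That is, cut its first
node $u$, uncut its other nodes, and cut every child of a tail node that lies
outside the tail. Each such child is in $R_s$ or begins a segment, so it lies
in no tail, and the changes for different tails do not conflict. These children
have total probability at most $p(u)$, so $c$ grows by at most $2p(u)$. The head
of a node outside the tail can only move downward, so $m$ grows by at most
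$s\,p(u)$. Hence a segment beginning at $v$ adds at most
$3p(u)\le3p(v)/\beta^2$ to $G_\beta$. All segments together add at most
\[
  \frac3{\beta^2}\sum_vp(v)\le\frac{3m(C)}{\beta^2}\le\frac3\beta\,G_\beta(C).
\]
Since $(s+3)/\beta\le\delta$ and $G_\beta(C)\ge1$, the soft cost is now at most
$(1+\delta)G_\beta(C)+1$. The rounded cost $\hat G_\beta$ is larger by a factor
of at most $1+\delta$.

Third, in every run that contains cuts, replace them by a single cut at the
first node of the run, or by no cut if that node is the root. All nodes of a
run have the same rounded probability. So the total rounded probability of the
heads does not grow, and no node receives a head of larger rounded probability
than before. Thus $\hat G_\beta$ does not grow, and the resulting set is
regular.
\end{proof}

To optimize over regular cut sets, discard the nodes that are not big, whose
contribution is the same for all such sets. Contract each group to one node,
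with the number of nodes of the group as its weight and with the probability of
its first node. Apply Lemma~\ref{lem:dp} to this tree, and let $M_\beta$ be the
resulting cut set together with $R_s$. By Claim~\ref{cl:regular},
\eqref{eq:grid} holds with $\tau=1$.

It remains to do this without scanning the whole tree at each scale. We spend
$O(N)$ time once on the following preprocessing. Store each heavy path in an
array, record the path and position of each node, and bucket sort the paths by
the size of their top node. Also compute $\sum_{v\in R_s}p(v)$ and
$\sum_{v\in R_s}p(v)\size(v)$ for all $s\le N$. Prefix sums suffice for this,
because each node belongs to $R_s$ for an interval of values of $s$.

At a given scale, the sorted list yields the paths with a big top node. We find
their segments by advancing $s$ positions at a time, with one binary search for
the end of each prefix. Probabilities are monotone along a segment, so a binary
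search finds the end of each group in $O(\lg\beta)$ time. The path and position
of a big node identify its segment, so one more binary search finds the parent
of each group. There are $O((N/s)\lg\beta)$ groups. Building the contracted
tree and running the dynamic program therefore take $O((N/s)\lg^2\beta)$ time.
The values $c(M_\beta)$ and $m(M_\beta)$ follow from the contracted tree and
the two precomputed sums.

The sum of $\lg^2\beta/\sqrt\beta$ over the geometric grid is $O(1)$, so the
total time is $O(N)$. This completes the proof of Theorem~\ref{thm:menu}.

\section{Cache-Oblivious Layout}

We now turn a menu into one ordering of the nodes. Both algorithms below store
the tree in $N$ consecutive cells.

\begin{theorem}\label{thm:main}
A randomized algorithm computes, in $O(N\lg^2N)$ time, a layout whose expected
block cost under random alignment is at most $2.96\,\OPT(B)$ for every $B$. A
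variant runs in $O(N)$ time and has expected block cost at most
$2.96\,\OPT(B)+1$ for every $B$. The expectation includes the random choices of
the algorithm.
\end{theorem}

\begin{theorem}\label{thm:det}
For every fixed $\varepsilon>0$, a deterministic algorithm computes, in $O(N)$
time, a layout whose expected block cost is at most $(8+\varepsilon)\OPT(B)$
for every $B$ and every offset.
\end{theorem}

\subsection{Bid-and-Refine Algorithm}

The algorithm starts from a menu with error $\tau\in\{0,1\}$. For a \emph{bid}
$t>0$, let $M(t)$ be the member that maximizes
\[
  \frac{t-c(M)}{m(M)},
\]
with ties broken in a fixed order. The maximum is positive because the menu
contains the empty set. Thus $c(M(t))<t$.

Next we choose bids $t_0<\dots<t_L$ and a preorder of the tree.
\begin{itemize}
\item The \emph{randomized} version sets $\gamma=13/4$, draws $U$ uniformly from
  $[0,1)$, and bids $t_i=\delta\gamma^{i+U}$. Here $L$ is the least integer with
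  $\delta\gamma^L\ge\gamma^2\lambda N$. One independent fair coin decides
  whether the preorder visits children from left to right or from right to
  left.
\item The \emph{deterministic} version uses $\tau=1$ and bids $t_i=2^{i+1}$.
  Here $L$ is the least integer with $2^L\ge2\lambda N$. Either preorder will
  do.
\end{itemize}

The cut set at \emph{level} $j$ is $D_j=M(t_0)\cup\dots\cup M(t_j)$. We also
let $D_{-1}$ be empty and let $D_{L+1}$ contain all nonroot nodes. The single
piece at level $-1$ occupies the whole array. Recursively, a piece at level $j$
is stored as the concatenation of its \emph{subpieces} at level $j+1$, sorted
by the preorder of their heads.

\subsection{Running Time}

There are $O(\lg N)$ bids and $O(\lg N)$ members, so selecting the sets
$M(t_i)$ takes $O(\lg^2N)$ time.

For each nonroot node $v$ we need the least level $\ell(v)$ with
$v\in D_{\ell(v)}$. We scan the explicit list of each selected member once, at
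the first bid that selects it. This takes no longer than computing the menu.
For the sets $R_s$, sort the $O(\lg N)$ selected values of $s$. The values with
$v\in R_s$ form an interval in this order, whose ends we read from a table
indexed by subtree size. A second table, with $O(\lg^2N)$ entries, gives the
earliest bid for each interval. This takes constant time per node.

To build the order, start with a one-element list for each node. Process the
nonroot nodes by decreasing $\ell(v)$, and in preorder within a level; a bucket
sort produces this sequence. To process $v$, append its list to the list
containing its parent. By induction, once the nodes with $\ell(v)>j$ have been
processed, the lists are the pieces at level $j$ in the required order. Finding
the lists is a union-find problem in which every union contracts an edge of a
tree known in advance. Gabow and Tarjan~\cite{GaT} perform $O(N)$ such
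operations in $O(N)$ time. The total running time is therefore that of
Theorem~\ref{thm:menu}.

\subsection{Cost at One Level}

Every level gives an upper bound on the block cost, so the analysis may choose
the level after seeing $B$.

\begin{lemma}\label{lem:level}
Fix the bids, a level $0\le j\le L$, and a block size $B$.
\begin{enumerate}
\item[(a)] For either preorder and every offset, the expected block cost is at
  most $2(1+c(D_j))+m(D_j)/B$.
\item[(b)] For a random preorder and a random offset, it is at most
  \[
    1+c(D_j)+\frac{m(D_j)+m(D_{j+1})}{2B}.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
An interval of $n$ cells meets at most $2+n/B$ blocks. Summing over the pieces
that the search visits at level $j$ gives (a).

For (b), fix a search and a piece $K$ at level $j$ that it visits. Let $h$ be
the head of the last subpiece of $K$ that it visits. The visited subpieces are
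those whose heads are ancestors of $h$, including $h$ itself. Let $n$ be their
total size. In either preorder they lie in the interval that runs from the
start of $K$ to the end of the subpiece of $h$. A head that is not an ancestor
of $h$ precedes $h$ in at most one of the two preorders. So this interval has
expected length at most $n+(|K|-n)/2=(|K|+n)/2$.

Under a random offset, a block boundary separates two adjacent cells with
probability $1/B$. The interval therefore meets at most $1+(|K|+n)/(2B)$ blocks
in expectation. Now sum over the visited pieces $K$ and average over the
search. The terms $1$, $|K|$, and $n$ contribute $1+c(D_j)$, $m(D_j)$, and
$m(D_{j+1})$, respectively.
\end{proof}

\subsection{Expected Block Cost}

Fix the true block size $B$, and put
\[
  a=\lambda\,\OPT(B)-1+\tau, \qquad b=\lambda B\,\OPT(B).
\]
Then $\delta\le a\le\lambda N$. Apply the definition of a menu at scale
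$1/\zeta$ to the cut set of Lemma~\ref{lem:relax}. It shows that for every
$\zeta>0$ some member $M$ satisfies
\begin{equation}\label{eq:cover}
  c(M)+\zeta\,m(M)\le a+\zeta b .
\end{equation}
We measure bids and values of $c$ in units of $a$, and values of $m$ in units
of $b$. For $t>0$, define
\[
  x(t)=\frac{c(M(at))}a,\qquad y(t)=\frac{m(M(at))}b,\qquad
  z(t)=\frac{t-x(t)}{y(t)}>0 .
\]

The first claim says that the unspent part $t-x(t)$ of a bid controls the sizes
of the pieces.

\begin{claim}\label{cl:shape}
The function $z$ is continuous and piecewise linear with slope $1/y$. The
function $y$ is nonincreasing, and $x$ is nondecreasing. Finally,
$z(t)\ge t-1$, that is,
\begin{equation}\label{eq:key}
  x(t)+(t-1)\,y(t)\le t .
\end{equation}
\end{claim}

\begin{proof}
Write $x_M=c(M)/a$ and $y_M=m(M)/b$. By the selection rule, $z(t)$ is the
maximum of the finitely many linear functions $(t-x_M)/y_M$. The slope of the
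maximizing function cannot decrease as $t$ grows. This proves the assertions
about the shape of $z$ and about $y$.

Every member satisfies $x_M+z(t)y_M\ge t$, with equality for $M(at)$. For
$t'>t$ this gives $x(t')-x(t)\ge z(t)(y(t)-y(t'))\ge0$. Lastly, use
\eqref{eq:cover} with $\zeta=z(t)a/b$ and divide by $a$. We obtain a member
with $t\le x_M+z(t)y_M\le1+z(t)$.
\end{proof}

Inequality \eqref{eq:key} says little about $y(t)$ when $t$ is close to $1$.
The next claim covers that range. Let $d=1-x(1)=z(1)y(1)$, so that $0<d\le1$,
and write $u^+=\max\{u,0\}$.

\begin{claim}\label{cl:excess}
$\int_1^\infty(y(t)-1)^+\,dt\le d$.
\end{claim}

\begin{proof}
Since $y$ is nonincreasing, it suffices to bound the integral over any interval
$[1,T]$ on which $y>1$. Except at finitely many points of this interval,
$y=1/z'$, and hence $y-1=y\,(1-z')\le y(1)(1-z')$. The integral is thus at most
\[
  y(1)\bigl(T-1-z(T)+z(1)\bigr)\le y(1)z(1)=d,
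\]
where we used $z(T)\ge T-1$.
\end{proof}

Now consider the randomized version. Let $j$ be the index with
$a\le t_j<\gamma a$. Because $\delta\le a\le\lambda N$, we have $0\le j<L$. By
Lemmas~\ref{lem:union} and~\ref{lem:level}(b), the expected block cost for a
fixed value of $U$ is at most
\[
  1+\sum_{i=0}^jc(M(t_i))+\frac{m(M(t_j))+m(M(t_{j+1}))}{2B}.
\]
Extend the bids to all integers $i$, which only adds nonnegative terms to the
sum. Every interval $[u,\gamma u)$ then contains exactly one bid, distributed
with density $1/(t\ln\gamma)$. Averaging over $U$ bounds the expected block
cost by
\begin{equation}\label{eq:cost}
  1+aX+\frac bB\,Y,
\end{equation}
where
\[
  X=\frac1{\ln\gamma}\int_0^\gamma x(t)\,\frac{dt}t,\qquad
  Y=\frac1{2\ln\gamma}\int_1^{\gamma^2}y(t)\,\frac{dt}t .
\]

\begin{claim}\label{cl:integral}
We have $Y<1.43$ and $X+Y\le\rho$, where
\[
  \rho=\frac{\frac{23}8+\frac32\ln\frac32}{\ln\frac{13}4}<2.956 .
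\]
\end{claim}

\begin{proof}
Claim~\ref{cl:excess} gives $Y\le1+1/(2\ln\gamma)<1.43$.

For the second bound, we first move the part of $Y$ beyond $\gamma$ to the
range $[\frac32,\gamma]$. Our choice of $\gamma$ ensures that
\[
  \int_{3/2}^\gamma\Bigl(t-\frac32\Bigr)\frac{dt}t
  =\frac74-\frac32\ln\frac{13}6>0.59>\frac12\ln\gamma .
\]
Since $y$ is nonincreasing, it follows that
\[
  \frac12\int_\gamma^{\gamma^2}y\,\frac{dt}t\le\frac12\,y(\gamma)\ln\gamma
  \le\int_{3/2}^\gamma\Bigl(t-\frac32\Bigr)y\,\frac{dt}t .
\]
Consequently
\[
  (X+Y)\ln\gamma\le\int_0^1x\,\frac{dt}t
  +\int_1^{3/2}\Bigl(x+\frac y2\Bigr)\frac{dt}t
  +\int_{3/2}^\gamma\bigl(x+(t-1)y\bigr)\frac{dt}t .
\]

We bound these three integrals in turn. For $t\le1$ we have
$x(t)\le\min\{t,1-d\}$, so the first is at most
\[
  1-\int_{1-d}^1\bigl(t-(1-d)\bigr)\frac{dt}t\le1-\frac{d^2}2 .
\]
For $1\le t\le\frac32$, inequality \eqref{eq:key} gives
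\[
  x+\frac y2\le t+\Bigl(\frac32-t\Bigr)y\le\frac32+\frac12(y-1)^+ .
\]
By Claim~\ref{cl:excess}, the second integral is therefore at most
$\frac32\ln\frac32+\frac d2$. By \eqref{eq:key}, the third is at most
$\gamma-\frac32=\frac74$. Because $\frac d2-\frac{d^2}2\le\frac18$, the three
bounds sum to at most $\frac{23}8+\frac32\ln\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=10^{-4}$, so that $\rho\lambda<2.958$. Since $b/B=a+1-\tau$, the
bound \eqref{eq:cost} equals $1+a(X+Y)+(1-\tau)Y$. With the linear-time menu we
have $\tau=1$, and this is at most $\rho\lambda\,\OPT(B)+1$. With the other menu
we have $\tau=0$, and it is at most
\[
  1+\rho\bigl(\lambda\,\OPT(B)-1\bigr)+1.43\le\rho\lambda\,\OPT(B). \qedhere
\]
\end{proof}

The algorithm can supply the random alignment itself, at the price of $O(N)$
unused cells. For a constant $Q$, start the array at a uniformly random address
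in $\{0,\dots,QN-1\}$. For any fixed offset and any $B\le N$, two adjacent
cells are then separated with probability at most $1/B+1/(QN)\le(1+1/Q)/B$.
This multiplies $Y$ by at most $1+1/Q$. For $B>N$ the cost is at most $2$. So
for large $Q$, the bounds of Theorem~\ref{thm:main} hold for every fixed
offset.

\subsection{Worst-Case Alignment}

The deterministic version cannot average over the bids. Instead we use the
better of two consecutive levels.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Here $\tau=1$, so $a=b/B=\lambda\,\OPT(B)>1$. Let $j$ be the index with
$a<t_j\le2a$; then $0\le j<L$. Put $t=t_j/a\in(1,2]$ and $g=t-x(t)>0$. The bids
before $t_j$ sum to $t_j-2$, so $1+c(D_{j-1})\le at$.

Apply Lemmas~\ref{lem:union} and~\ref{lem:level}(a) at level $j$. By
\eqref{eq:key}, the expected block cost divided by $a$ is at most
\begin{equation}\label{eq:first}
  2t+2x(t)+y(t)\le4t-2g+\frac g{t-1}.
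\end{equation}
Since $2t-1\ge1$, inequality \eqref{eq:key} also gives $x(2t)+y(2t)\le2t$. So
level $j+1$ bounds the same quantity by
\begin{equation}\label{eq:second}
  2t+2x(t)+2x(2t)+y(2t)\le8t-2g .
\end{equation}
If $g\ge4(t-1)$, then \eqref{eq:second} is at most $8$. Otherwise we use
\eqref{eq:first}. Its right-hand side is linear in $g$, equals $4t\le8$ at
$g=0$, and equals $12-4t\le8$ at $g=4(t-1)$. In both cases the cost is at most
$8a=8\lambda\,\OPT(B)$. It remains to choose $\delta$ with
$8\lambda\le8+\varepsilon$.
\end{proof}

\section{Conclusion}

We have shown that ignorance of the block size costs less than a factor of $3$
in expectation, for every tree and every distribution on its leaves. Up to one
additional transfer, such a layout can be computed in linear time. Linear time
also suffices for a deterministic factor of $8+\varepsilon$ under the worst
alignment.

The main open problem is whether the lower bound of $2$ is the true factor
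under random alignment. We have neither proved nor refuted this. Our analysis
pays in full for the cuts of all coarser levels, as in online bidding, where
the optimal ratios are $e$ with randomization and $4$ without~\cite{CKNY}. We
therefore expect that a factor below $e$ will require different levels to share
their cuts. It is also open whether the additive $1$ can be removed in linear
time, and where the deterministic factor lies between $2$ and $8$.

\end{document}
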